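\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Almost Invariant Vectors and the First Order Cohomology\\ of Infinite--Dimensional Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herbst and Neeb determined the unitary highest weight representations with vanishing first cohomology for the group $U(\infty)$ and, in the case of finitely supported weights, for the Schatten class unitary groups $U_p(\SH)$, $1\le p<\infty$. We give a short proof of both theorems in full generality. An open mapping argument reduces all non-vanishing statements to the existence of almost invariant vectors. For $U(\infty)$ these are provided by a Vandermonde determinant, and for $U_p(\SH)$ by summing disjoint translates of one tensor. The vanishing statements follow by averaging over $U(n)$. No branching law, Young symmetrizer or differentiability of cocycles is needed. An appendix shows that the first cohomology of $U_1(\SH)$ vanishes for all bounded weights of infinite support, a case which Herbst and Neeb left open.
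\end{abstract}

{\bf Key words:} group cohomology, highest weight representation, almost invariant vector, direct limit group, Schatten class

\section{Introduction}

Let $(\pi,\SK)$ be a continuous unitary representation of a topological group $G$. By a \textit{1-cocycle} we mean a continuous map $\beta:G\to\SK$ with
\begin{equation}\label{cocycle}
\beta(gh)=\beta(g)+\pi(g)\beta(h)\qquad(g,h\in G).
\end{equation}
Each $v\in\SK$ gives a 1-cocycle $\partial_v(g):=\pi(g)v-v$, called a \textit{1-coboundary}. The 1-cocycles modulo the 1-coboundaries form the space $H^1(G,\pi,\SK)$.

These spaces are closely tied to almost invariant vectors. Guichardet \cite{Gui72} proved that, for $\sigma$-compact locally compact $G$, a representation with almost invariant vectors and without nonzero fixed vectors has nonzero first cohomology (cf.\ \cite[Prop.~2.12.2]{BHV08}). This is why property (FH) implies property (T) for such groups. Ando, Doucha and Matsuzawa \cite[Sect.~2.3]{ADM} obtained a version of this implication for a class of Polish groups, with bounded sets in place of compact ones.

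Put $\SH:=\ell^2(\N,\C)$. We are concerned with the direct limit $U(\infty)=\bigcup_nU(n)$ and with the groups $U_p(\SH)$, $1\le p<\infty$, of all unitaries $g$ for which the Schatten norm $\|g-\1\|_p$ is finite. Every $\lambda\in\Z^\N$ determines a unitary highest weight representation $(\pi_\lambda,\SH_\lambda)$ of $U(\infty)$ (cf.\ \cite{Ne98}), which extends to all $U_p(\SH)$ if $|\lambda|:=\sum_j|\lambda_j|$ is finite. We reprove the two main results of Herbst and Neeb \cite[Sects.~4 and 7]{HN18}:
\begin{description}
\item[Theorem \ref{thmA}:] For $\lambda\ne0$, the space $H^1(U(\infty),\pi_\lambda,\SH_\lambda)$ is zero exactly when one of the sets $\{j:\lambda_j\le0\}$ and $\{j:\lambda_j\ge0\}$ is finite.
\item[Theorem \ref{thmB}:] For finitely supported $\lambda$ and $1\le p<\infty$, the space $H^1(U_p(\SH),\pi_\lambda,\SH_\lambda)$ is zero exactly when $|\lambda|\le1$.
\end{description}
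By the second theorem, $U_p(\SH)$ has neither property (FH) nor property (T). The failure of (T) for $p=2$ is due to Pestov \cite{Pe}, and Ando and Matsuzawa \cite{AM} proved the failure of (FH) in the setting of properly infinite semifinite von Neumann algebras. Those results concern the groups rather than the individual representations $\pi_\lambda$. For the two theorems themselves, the only earlier proof we know is that of \cite{HN18}.

There, the first theorem is derived from a description of all cocycles of a direct limit, the branching law from $U(k)$ to $U(k-1)$, and an induction over interlacing tuples. For the second, cocycles are constructed as infinite sums, shown to be continuous by a theorem on functions of the first Baire class, and projected by Young symmetrizers. Their nontriviality is checked separately for weights of one sign and of mixed sign. The case $|\lambda|=1$ relies on automatic smoothness for Banach--Lie groups.

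Our route is shorter because no cocycle has to be constructed. Guichardet's argument applies to $U(\infty)$ and $U_p(\SH)$ simultaneously (Lemma~\ref{open}), so it is enough to find almost invariant vectors. For $U(\infty)$, we replace the branching law and the induction by a single matrix coefficient, which is a product of Vandermonde determinants (Lemma~\ref{fixed}). For $U_p(\SH)$, one estimate for a finite sum covers all weights with $|\lambda|\ge2$ (Lemma~\ref{estimate}). Vanishing is detected by the centre of $U(n)$ in the first theorem and by reflections in the second. From representation theory we use only the theorem of the highest weight for $U(k)$.

Appendix~\ref{app}, which the two proofs do not need, answers the question on $U_1(\SH)$ raised at the end of the introduction of \cite{HN18}. We are not aware of an earlier answer.

\section{Notation and preliminaries}

Let $(e_j)_{j\in\N}$ be the standard basis of $\SH$. The group $U(n)$ acts on $\C^n=\operatorname{span}\{e_1,\dots,e_n\}$ and fixes the other $e_j$; its central elements are written $z\1_n$, $|z|=1$. The group $U(\infty)$ carries the direct limit topology, so a map on it is continuous if and only if it is continuous on each $U(n)$. The group $U_p(\SH)$ carries the metric $\|g-h\|_p$ and contains $U(\infty)$ as a dense subgroup. We write $\SK^G$ for the space of $G$-fixed vectors. The dual of a unitary representation on $\SK$ is realized by the same operators on the conjugate space $\overline\SK$.

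\subsection{Highest weight representations of $U(k)$}

For $S\subseteq\{1,\dots,k\}$, let $e_S$ be the wedge product of the $e_j$, $j\in S$, in increasing order. The $e_S$ with $|S|=s$ form an orthonormal basis of $\Lambda^s\C^k$. For $\mu\in\Z^k$ and $r\ge1$, put $S_r:=\{j:\mu_j\ge r\}$ and $T_r:=\{j:\mu_j\le-r\}$. Omitting the factors which belong to empty sets, we define
\begin{equation}\label{model}
v_\mu:=\bigotimes_re_{S_r}\otimes\bigotimes_r\overline{e_{T_r}}\quad\in\quad
E_\mu:=\bigotimes_r\Lambda^{|S_r|}\C^k\otimes\bigotimes_r\overline{\Lambda^{|T_r|}\C^k}.
\end{equation}
This unit vector has weight $\mu$. If the coordinates are ordered so that $\mu$ decreases, then the $S_r$ are initial and the $T_r$ are final segments, so that $v_\mu$ is annihilated by the strictly upper triangular matrices. By the theorem of the highest weight (cf.\ \cite{GW98}), the span $V_\mu\subseteq E_\mu$ of the $U(k)$-orbit of $v_\mu$ is the irreducible representation whose highest weight is the decreasing rearrangement of $\mu$.

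\subsection{The representations $\pi_\lambda$}\label{limit}

Let $\lambda\in\Z^\N$ and $\lambda^{(k)}:=(\lambda_1,\dots,\lambda_k)$. For the subgroup $U(k)$, the vector $v_{\lambda^{(k+1)}}$ is a highest weight vector of weight $\lambda^{(k)}$ (for a suitable order of the coordinates). This gives an isometric $U(k)$-embedding $V_{\lambda^{(k)}}\subseteq V_{\lambda^{(k+1)}}$. By definition, $(\pi_\lambda,\SH_\lambda)$ is the representation of $U(\infty)$ on the completion of $\bigcup_kV_{\lambda^{(k)}}$.

The orthogonal projections onto the $V_{\lambda^{(k)}}$, $k\ge n$, commute with $U(n)$ and converge strongly to $\1$. Hence
\begin{equation}\label{reduce}
\SH_\lambda^{U(n)}\neq\{0\}\quad\Longleftrightarrow\quad V_{\lambda^{(k)}}^{U(n)}\ne\{0\}\ \text{ for some }k\ge n.
\end{equation}
If $\lambda\ne0$, then $V_{\lambda^{(k)}}$ is irreducible and nontrivial for large $k$, and the same projections show that $\SH_\lambda^{U(\infty)}=\{0\}$.

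If $\lambda$ is supported in $\{1,\dots,d\}$, then the vector \eqref{model} for $\mu=\lambda^{(k)}$ does not depend on $k\ge d$. We view exterior powers as subspaces of tensor powers. Then $\SH_\lambda$ is the closed span of the $U(\infty)$-orbit of $v_{\lambda^{(d)}}$ in a Hilbert tensor product of $|\lambda|$ factors, each equal to $\SH$ or $\overline\SH$. The group $U_p(\SH)$ acts continuously on this tensor product and, by density of $U(\infty)$, preserves $\SH_\lambda$. This is the unique continuous extension of $\pi_\lambda$ to $U_p(\SH)$.

\section{Two criteria for 1-cohomology}

This section contains one criterion for non-vanishing and one for vanishing. Let either $G=U(\infty)$ and $Q_n:=U(n)$, or $G=U_p(\SH)$ and $Q_n:=\{g\in G:\|g-\1\|_p<n\}$. In both cases the $Q_n$ cover $G$, and a map which is continuous on each $Q_n$ is continuous on $G$. Let $(\pi,\SK)$ be a continuous unitary representation of $G$. The proof of the first lemma is Guichardet's.

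\begin{lem}\label{open}
Suppose that $\SK^G=\{0\}$ and that there are unit vectors $u_N\in\SK$ such that $\partial_{u_N}\to0$ uniformly on each $Q_n$ as $N\to\infty$. Then $H^1(G,\pi,\SK)\ne\{0\}$.
\end{lem}

\begin{proof}
Let $Z$ be the space of 1-cocycles which are bounded on each $Q_n$, with the seminorms $\sup_{g\in Q_n}\|\beta(g)\|$. Uniform convergence on all $Q_n$ preserves continuity and \eqref{cocycle}, so $Z$ is a Fr\'echet space. The linear map $\partial:\SK\to Z$ is injective, and it is continuous because $\|\partial_v(g)\|\le2\|v\|$. If $H^1(G,\pi,\SK)$ were zero, then $\partial$ would be bijective, and its inverse would be continuous by the Open Mapping Theorem. Then $\partial_{u_N}\to0$ would force $u_N\to0$, a contradiction.
\end{proof}

The second lemma is the usual averaging argument for compact groups (cf.\ \cite[Sect.~3]{HN18}).

\begin{lem}\label{average}
\begin{enumerate}[i)]
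\item For every 1-cocycle $\beta$ and every $n$, there is $b_n\in\SK$ with $\beta=\partial_{b_n}$ on $U(n)$.
\item If $\SK^{U(n)}=\{0\}$ for some $n$, then $H^1(G,\pi,\SK)=\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating \eqref{cocycle} over $h\in U(n)$ with respect to normalized Haar measure gives i) with $b_n:=-\int_{U(n)}\beta(h)\,dh$. For $k\ge n$, the vector $b_k-b_n$ is $U(n)$-fixed. In the situation of ii) it is zero, so $\beta=\partial_{b_n}$ on $U(\infty)$ and hence on $G$.
\end{proof}

\section{Highest weight representations of $U(\infty)$}

In view of the two criteria, we have to decide whether $\SH_\lambda$ has nonzero $U(n)$-fixed vectors for all $n$. Both possible answers can be read off from \eqref{model}. The first lemma is an explicit instance of a classical principle: the highest weights admitting a vector fixed by a given subgroup form a semigroup, because matrix coefficients can be multiplied.

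\begin{lem}\label{fixed}
If $\mu\in\Z^k$ has at least $n$ entries $\le0$ and at least $n$ entries $\ge0$, then $V_\mu^{U(n)}\ne\{0\}$.
\end{lem}

\begin{proof}
All the sets $S_r$ and $T_r$ have at most $k-n$ elements. We may therefore replace each set $S$ occurring in $v_\mu$ by $S^\circ:=\{n+1,\dots,n+|S|\}$. The resulting vector $w\in E_\mu$ is $U(n)$-fixed, and so is its orthogonal projection onto $V_\mu$. It remains to see that $w$ is not orthogonal to $V_\mu$.

Let $\omega$ be a primitive $k$th root of unity and let $F:=k^{-1/2}(\omega^{ij})_{i,j=1}^k\in U(k)$ be the Fourier matrix. As $S^\circ$ consists of consecutive integers, Vandermonde's formula gives
\[
k^{|S|/2}\langle Fe_S,e_{S^\circ}\rangle=\det(\omega^{ij})_{i\in S^\circ,\,j\in S}
=\prod_{j\in S}\omega^{(n+1)j}\prod_{\substack{j,j'\in S\\ j<j'}}(\omega^{j'}-\omega^j)\ne0.
\]
Now $\langle Fv_\mu,w\rangle$ is a product of numbers $\langle Fe_S,e_{S^\circ}\rangle$ and of complex conjugates of such numbers. It is therefore nonzero, and $Fv_\mu\in V_\mu$.
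\end{proof}

\begin{lem}\label{nofixed}
Let $\mu\in\Z^k$ and $n\le k$. If $\sum_j\max(1-\mu_j,0)<n$ or $\sum_j\max(1+\mu_j,0)<n$, then $V_\mu^{U(n)}=\{0\}$.
\end{lem}

\begin{proof}
The space $E_\mu$ has a basis consisting of the tensors obtained from $v_\mu$ by replacing the $S_r,T_r$ by arbitrary subsets $S'_r,T'_r\subseteq\{1,\dots,k\}$ of the same sizes. Put $I:=\{1,\dots,n\}$. The element $z\1_n$ multiplies such a tensor by $z^a$, where
\[
a=\sum_r|S'_r\cap I|-\sum_r|T'_r\cap I|\ \ge\ n-(k-|S_1|)-\sum_r|T_r|\ =\ n-\sum_j\max(1-\mu_j,0).
\]
Under the first hypothesis, all exponents $a$ are thus positive. Interchanging the roles of the $S_r$ and the $T_r$ shows that they are all negative under the second. In either case, the centre of $U(n)$ fixes no nonzero vector of $E_\mu$.
\end{proof}

\begin{theo}\label{thmA}
For $\lambda\in\Z^\N\setminus\{0\}$, we have $H^1(U(\infty),\pi_\lambda,\SH_\lambda)=\{0\}$ if and only if $\{j:\lambda_j\le0\}$ or $\{j:\lambda_j\ge0\}$ is finite.
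\end{theo}

\begin{proof}
If one of the two sets is finite, then so is one of the sums $\sum_j\max(1\mp\lambda_j,0)$. Choose $n$ larger than this sum. Lemma~\ref{nofixed} applies to all $\lambda^{(k)}$ with $k\ge n$, so $\SH_\lambda^{U(n)}=\{0\}$ by \eqref{reduce}. The cohomology vanishes by Lemma~\ref{average}.

If both sets are infinite, then Lemma~\ref{fixed}, applied to $\lambda^{(k)}$ with $k$ large, yields a unit vector $u_N\in\SH_\lambda^{U(N)}$ for every $N$. Since $\partial_{u_N}$ is zero on $U(n)$ for $N\ge n$, the cohomology is nonzero by Lemma~\ref{open}.
\end{proof}

\section{The representations of $U_p(\SH)$ on $\SH$ and $\overline\SH$}

We turn to $U_p(\SH)$, $1\le p<\infty$, and begin with the case $|\lambda|=1$. In \cite[Sect.~5]{HN18}, the derivative of a cocycle is evaluated on operators of rank one. Evaluating the cocycle itself on reflections makes the derivative unnecessary.

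\begin{lem}\label{rankone}
Every 1-cocycle $\beta$ of $U_p(\SH)$ is bounded on the set $\{g:\operatorname{rank}(g-\1)=1\}$.
\end{lem}

\begin{proof}
Since $\beta$ is continuous and $\beta(\1)=0$, there is $M\in\N$ such that $\|\beta(h)\|\le1$ whenever $\|h-\1\|_p\le4/M$. Each $g$ in the given set equals $\1+(e^{\mathrm i\theta}-1)P$ for an orthogonal projection $P$ of rank one and some $\theta\in[-4,4]$. The unitary $h:=\1+(e^{\mathrm i\theta/M}-1)P$ satisfies $h^M=g$ and $\|h-\1\|_p\le4/M$. By \eqref{cocycle}, $\|\beta(g)\|\le M\|\beta(h)\|\le M$.
\end{proof}

\begin{propo}\label{identical}
Every 1-cocycle of $U_p(\SH)$ with values in $\SH$ or in $\overline\SH$ is a 1-coboundary.
\end{propo}

\begin{proof}
The two representations coincide as real representations, so we only consider a 1-cocycle $\beta$ with values in $\SH$. Choose $b_n$ as in Lemma~\ref{average}. As $U(n)$ fixes $(\C^n)^\perp$ pointwise, we may assume that $b_n\in\C^n$. If $b_n\neq0$, then the reflection $s$ in the hyperplane $b_n^\perp$ lies in $U(n)$, and $\beta(s)=sb_n-b_n=-2b_n$. By Lemma~\ref{rankone}, the sequence $(b_n)$ is bounded, so a subsequence converges weakly to some $b$. Then $\beta=\partial_b$ on $U(\infty)$ and, by density, on $U_p(\SH)$.
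\end{proof}

\section{Highest weight representations of $U_p(\SH)$}

It remains to find almost invariant vectors for $|\lambda|\ge2$. That a second tensor factor makes the error terms orthogonal was observed in \cite[Sect.~6]{HN18}, and it is combined there with H\"older's inequality to sum a series of coboundaries. We apply this observation to a finite sum, in a form which ignores the symmetry type of the tensor and the signs of $\lambda$.

\begin{lem}\label{estimate}
Let $\lambda$ be supported in $\{1,\dots,d\}$ with $m:=|\lambda|\ge2$, and put $q:=\max(p,2)$. For every $N\in\N$ there is a unit vector $u_N\in\SH_\lambda$ such that
\[
\|\pi_\lambda(g)u_N-u_N\|\le m\sqrt d\;N^{-1/q}\,\|g-\1\|_p\qquad\text{for all }g\in U_p(\SH).
\]
\end{lem}

\begin{proof}
We work in the $m$-fold tensor product of Section~\ref{limit} and write $x^{(i)}$ for an operator $x$ acting on the $i$th factor. For $l=1,\dots,N$, let $P_l$ be the orthogonal projection of $\SH$ onto the span of the $e_j$ with $(l-1)d<j\le ld$. Apply to $v_{\lambda^{(d)}}$ a permutation matrix in $U(\infty)$ which maps $\C^d$ onto $P_l\SH$. This gives a unit vector $w_l\in\SH_\lambda$ with $P_l^{(i)}w_l=w_l$ for all $i$. The $w_l$ are orthonormal, so
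\[
u_N:=N^{-1/2}(w_1+\dots+w_N)
\]
is a unit vector.

Put $x:=g-\1$ and $P:=P_1+\dots+P_N$, and fix $i$. Since $m\ge2$, there is an index $i'\ne i$. The vector $x^{(i)}w_l=(xP_l)^{(i)}w_l$ lies in the range of $P_l^{(i')}$ and has norm at most $\|xP_l\|_2$. These ranges are mutually orthogonal, whence
\[
\|x^{(i)}u_N\|^2\le\frac1N\sum_{l=1}^N\|xP_l\|_2^2=\frac1N\|xP\|_2^2
\le\frac{(dN)^{1-2/q}}N\|xP\|_q^2\le d\,N^{-2/q}\|x\|_p^2.
\]
The second inequality is H\"older's, applied to the at most $dN$ nonzero singular values of $xP$. Finally, $g$ acts as the product of the unitaries $g^{(1)},\dots,g^{(m)}$, so that $\|\pi_\lambda(g)u_N-u_N\|\le\sum_{i=1}^m\|x^{(i)}u_N\|$.
\end{proof}

\begin{theo}\label{thmB}
For finitely supported $\lambda\in\Z^\N$ and $1\le p<\infty$, we have $H^1(U_p(\SH),\pi_\lambda,\SH_\lambda)=\{0\}$ if and only if $|\lambda|\le1$.
\end{theo}

\begin{proof}
For $\lambda=0$ the representation is trivial. By Lemma~\ref{average}\,i), every 1-cocycle then vanishes on all $U(n)$, hence everywhere. For $|\lambda|=1$, the space $\SH_\lambda$ is $\SH$ or $\overline\SH$, and Proposition~\ref{identical} applies. For $|\lambda|\ge2$, there is no nonzero fixed vector by Section~\ref{limit}, and the vectors of Lemma~\ref{estimate} satisfy the hypothesis of Lemma~\ref{open} because $q<\infty$.
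\end{proof}

\appendix
\section{Bounded weights of infinite support}\label{app}

For bounded $\lambda$, the representation $\pi_\lambda$ extends continuously to $U_1(\SH)$ (\cite[Thm.~III.4, Prop.~III.7]{Ne98}). Lemma~\ref{rankone} lets us adapt the familiar argument with a central element (cf.\ \cite[Lemma~3.2]{CTV}) to a sequence which is only asymptotically central.

\begin{propo}
If $\lambda\in\Z^\N$ is bounded and has infinite support, then $H^1(U_1(\SH),\pi_\lambda,\SH_\lambda)=\{0\}$.
\end{propo}

\begin{proof}
For each $j\ge2$ in the support of $\lambda$, choose $z_j$ with $z_j^{\lambda_j}=-1$ and put $t_j:=(z_j\1_j)(z_j\1_{j-1})^{-1}$. This unitary multiplies $e_j$ by $z_j$ and fixes the other basis vectors. Since $z\1_k$ acts on $V_{\lambda^{(k)}}$ as the scalar $z^{\lambda_1+\dots+\lambda_k}$, the element $t_j$ acts on $V_{\lambda^{(j-1)}}\subseteq V_{\lambda^{(j)}}$ as $-1$. Hence $\pi_\lambda(t_j)\to-\1$ strongly.

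Let $\beta$ be a 1-cocycle. By Lemma~\ref{rankone}, a subsequence of $(\beta(t_j))$ converges weakly to some $b$. Each $g\in U(\infty)$ commutes with $t_j$ for large $j$, and then \eqref{cocycle} gives
\[
(\pi_\lambda(t_j)-\1)\beta(g)=(\pi_\lambda(g)-\1)\beta(t_j).
\]
In the weak limit we obtain $-2\beta(g)=\partial_b(g)$. By density, $\beta=\partial_{-b/2}$ on $U_1(\SH)$.
\end{proof}

\end{document}
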